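\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title{Optimal cartographic projections are not smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that round disks are the only convex regions on the sphere that admit a projection of least distortion which is $C^2$-smooth up to the boundary.
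We also disprove Petrunin's conjectural description of optimal projections: it fails for every nonround convex region without corners.
\end{abstract}

\section{Introduction}

By a \emph{region} we mean a closed convex proper subset $\Omega$ of the unit sphere $\Sph$ with nonempty interior.
The \emph{scale} of a map $f\colon\Omega\to\RR^2$ at a pair of distinct points is the ratio
\[\frac{|f(x)-f(x')|}{|x-x'|},\]
where the denominator is the spherical distance.
The supremum of the scales divided by their infimum is the \emph{distortion} of $f$.
A map of least distortion is called \emph{optimal}.
We always normalize it so that the infimum is $1$, and we denote the supremum by $L$.

Milnor \cite{milnor} proved that optimal maps exist, and he found them for the round disk $D_\rho$ of radius $\rho$:
\textit{up to an isometry of the plane, the only optimal map of $D_\rho$ is the azimuthal equidistant projection, that is, the inverse of the exponential map at the center; for this map $L=\tfrac{\rho}{\sin\rho}$.}

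As far as we know, no optimal map has been found for any other region, and it has remained open whether these maps are smooth.
In the conformal version of the problem the answer is given by Chebyshev's theorem \cite{milnor,MOP}.
There the best map comes from a Dirichlet problem, so it is smooth up to the boundary whenever the boundary is smooth.
We show that without conformality Milnor's example is the only smooth one.

\begin{theorem}\label{thm:smooth}
If a region admits an optimal map that is $C^2$-smooth up to the boundary, then it is a round disk.
\end{theorem}

Here smoothness means that the map extends to a $C^2$-map on a neighborhood of the region.
Nothing is assumed about the boundary.
For example, every smooth map of a spherical triangle or of a nonround ellipse can be strictly improved.

Recently Petrunin \cite{petrunin} solved another problem from Milnor's paper: he proved that disks maximize $L$ among regions of a given area.
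He also conjectured that optimal maps have the three properties listed in the next theorem.
The theorem shows that the conjecture is false, even if one asks for just one optimal map with these properties.

\begin{theorem}\label{thm:ruled}
Suppose that a region $\Omega$ without corners admits an optimal map $f$ such that
\begin{enumerate}[(a)]
\item\label{a} $f$ has an isometric differential at all points of a closed set $X$, and the rest of the interior of $\Omega$ is foliated by geodesics that $f$ sends isometrically to line segments;
\item\label{b} the norm $\|d_xf\|$, where defined, tends to $L$ as $x$ approaches $\partial\Omega$;
\item\label{c} $f(\Omega)$ is convex.
\end{enumerate}
Then $\Omega$ is a round disk.
\end{theorem}

In \cite{petrunin}, property (\ref{b}) is phrased in terms of local upper Lipschitz constants; at a point of differentiability we understand this constant as the norm of the differential.
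No smoothness of $f$ is assumed in \ref{thm:ruled}.

In both proofs we treat the pairs of maximal scale as cables and the pairs of minimal scale as struts.
Optimality means that this structure carries an equilibrium stress.
For a smooth map, a Riccati equation along the lines of tension shows that all the tension is carried by isolated closed curves.
Such a curve has to be the boundary, and the struts have to meet it at right angles.
Comparing Jacobi fields along the struts, we bound the curvature of the boundary.
The bound forces $\Omega$ to contain the disk with the same value of $L$, and Milnor's theorem finishes the argument.

Several ideas are borrowed.
The duality between motions and stresses goes back to Michell \cite{michell} and is standard for tensegrities \cite{RW}.
Looking at an extremum of the stress function is the key step of Connelly, Demaine, and Rote \cite{CDR}.
We use Kirszbraun's theorem in \ref{lem:umbilic} in the same way as Gu\'eritaud and Kassel \cite{GK}.
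For maps with constant singular values, Riccati equations of the kind we need were studied by Chuaqui and Gevirtz \cite{CG}.
The ratio of Jacobi fields is taken from \cite{petrunin}.

\section{Cables and struts}

Fix a region $\Omega$ and an optimal map $f$; note that $L>1$.
Set $Y=f(\Omega)$ and $b=f^{-1}\colon Y\to\Omega$, and define $\rho\in(0,\pi)$ by
\[\frac{\rho}{\sin\rho}=L.\]

A \emph{bar} is a triple $(y,y',v)$, where $y,y'\in Y$ and $v$ is a unit vector such that $y'-y=|y'-y|\cdot v$.
We think of it as the segment $[y,y']$, which may leave $Y$.
A bar is \emph{degenerate} if $y=y'$.
A nondegenerate bar has a scale, namely that of the pair $b(y)$, $b(y')$.
A limit of nondegenerate bars is called a \emph{cable} if their scales tend to $L$, and a \emph{strut} if their scales tend to $1$.
Cables and struts form two compact sets.

Given finite nonnegative measures $\mu_+$ on the cables and $\mu_-$ on the struts, consider the matrix-valued measures on the plane
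\[\sigma_\pm=\int v\otimes v\cdot \mathbf{m}_{[y,y']}\,d\mu_\pm,
\qquad \sigma=\sigma_+-\sigma_-,\]
where $\mathbf{m}_{[y,y']}$ is the uniform probability measure on $[y,y']$.
The measures $T=\tr\sigma_+$ and $P=\tr\sigma_-$ will be called \emph{tension} and \emph{pressure}.

\begin{proposition}\label{prop:stress}
One can choose $\mu_\pm\ne0$ so that
\begin{equation}\label{eq:equilibrium}
\int\langle du,\sigma\rangle=0
\end{equation}
for every $C^1$-smooth vector field $u$ on the plane.
\end{proposition}

\begin{proof}
Let $e_u$ be the average of $\langle du(v),v\rangle$ over a bar; it is a continuous function of the bar.
The map $\id+t u$ multiplies the length of each bar by $1+t e_u+O(t^2)$, uniformly.

Suppose $e_u<0$ on all cables and $e_u>0$ on all struts.
By compactness, there is $c>0$ such that $e_u<-c$ on the bars of scale above $L-c$, and $e_u>c$ on the bars of scale below $1+c$.
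Then $(\id+t u)\circ f$ has smaller distortion than $f$ for small $t>0$, which is impossible.

So the functions $(-e_u,e_u)$ on the disjoint union of the two compact sets form a linear space that contains no positive function.
By the Hahn--Banach theorem, this space is annihilated by a nonzero nonnegative measure $(\mu_+,\mu_-)$.
This proves \eqref{eq:equilibrium}.
Taking $u=\id$, we see that $\mu_+$ and $\mu_-$ have the same mass.
\end{proof}

Fix such a pair of measures.
Applying \eqref{eq:equilibrium} to $u(y)=r\cdot U(\tfrac{y-y_0}r)$ with compactly supported $U$ and $r\to0$, we see that $\sigma$ has no atoms.

Let $R$ be the rotation by $\tfrac\pi2$.
By \eqref{eq:equilibrium} and the Poincar\'e lemma,
\[R\sigma R^{-1}=\Hess\phi\]
for a distribution $\phi$ that vanishes outside the convex hull of $Y$; this is the \emph{Airy function}.
It is continuous.
Indeed, an atomless finite measure charges only countably many lines, so we may assume that none of them is parallel to an axis; then $\phi(y)$ is the $\partial_1\partial_2\phi$-measure of the lower left quadrant with vertex $y$.
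Note that $\phi$ is locally concave outside $\supp T$.

\begin{observation}\label{obs:local}
Every cable lies in $Y$.
The measure $\sigma_+$ is a superposition of the measures $v\otimes v\cdot\delta_y$ over degenerate cables $(y,y,v)$.
The same holds for the restriction $\sigma_-|_Y$ and degenerate struts.
\end{observation}

\begin{proof}
If $[y,y']$ is a nondegenerate cable, then $f$ sends a shortest path in $\Omega$ from $b(y)$ to $b(y')$ onto $[y,y']$ with constant speed $L$.
Hence each point of $[y,y']$ gives a degenerate cable with the same direction.

If $[y,y']$ is a nondegenerate strut, then $b$ preserves distances on $[y,y']\cap Y$, since $b$ is $1$-Lipschitz.
Hence each nonisolated point of this set gives a degenerate strut with the same direction.
The isolated points are countable.
\end{proof}

\section{Jacobi pairs}

A \emph{Jacobi pair} consists of two nonzero functions $j$ and $\tilde j$ on an interval such that
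\[j''=-j,\qquad \tilde j''=0,\qquad \tilde j=\nu\cdot j,\qquad 1\le\nu\le L.\]
Its \emph{ratio} $\nu$ extends analytically over the zeros of $j$.
At such a zero, $\nu'=0$.

\begin{lemma}\label{lem:ratio}
If the ratio of a Jacobi pair satisfies $\nu'(s_0)\ge0$, then $\nu'(s)\ge\tfrac13(s-s_0)$ for all $s>s_0$.
In particular, $\nu$ has no interior local maximum, and $\nu'\ne0$ at any endpoint where $\nu=L$.
\end{lemma}

\begin{proof}
We have $(j^2\nu')'=(\tilde j'j-\tilde jj')'=\nu j^2$.
Therefore, for $s>s_0$,
\[j^2(s)\cdot\nu'(s)\ge\int_{s_0}^sj^2>0.\]
So $j$ has no zeros after $s_0$, and $|j|$ is concave there.
It follows that the integral is at least $\tfrac13(s-s_0)\cdot j^2(s)$.
The last statement follows by applying this in both directions.
\end{proof}

\begin{lemma}\label{lem:focal}
Let $j=\cos s-\kappa\sin s$ and $\tilde j=L-ks$, where $k\ge0$.
Suppose that $j>0$ on $[0,\ell)$, and $j$ and $\tilde j$ have the same value and the same derivative at $\ell$.
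Then $\kappa\le\cot\rho$.
\end{lemma}

\begin{proof}
Set $r=\ell-s$.
Up to a common positive factor, $j=\sin(a+r)$ and $\tilde j=\sin a+r\cos a$, where $0\le a\le\tfrac\pi2$ and $a+\ell<\pi$.
Hence
\[\frac{\rho}{\sin\rho}=L=\frac{\sin a+\ell\cos a}{\sin(a+\ell)}\le\frac{a+\ell}{\sin(a+\ell)}.\]
Therefore $a+\ell\ge\rho$, and $\kappa=\cot(a+\ell)\le\cot\rho$.
\end{proof}

\begin{lemma}\label{lem:rolling}
Suppose that $\partial\Omega$ is a $C^{1,1}$-curve with curvature at most $\cot\rho$ almost everywhere.
Then $\Omega$ contains a disk $D_\rho$, and $f$ is the azimuthal equidistant projection on this disk.
\end{lemma}

\begin{proof}
The first statement is the spherical version of Blaschke's rolling theorem; let us reduce it to the plane one.
Since the curvature is nonnegative, $\rho\le\tfrac\pi2$, and we can assume that $\Omega$ is not a hemisphere.
The contact points of a largest inscribed disk do not lie in an open half-circle.
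Since there are no corners, it follows that $\Omega$ lies in the open hemisphere with the same center.
The central projection of this hemisphere to its tangent plane does not increase the curvature of curves, and it sends our disk to a largest inscribed disk of the image.
By the plane theorem, the latter has radius at least $\tan\rho$.

The second statement follows from Milnor's theorem, since $L=\tfrac\rho{\sin\rho}$.
\end{proof}

\section{Umbilic points}

In this and the next two sections we assume that $f$ is $C^2$-smooth.
So $f$ and $b$ extend to mutually inverse $C^2$-diffeomorphisms between neighborhoods of $\Omega$ and $Y$.
Let $\alpha\ge\beta$ be the singular values of $df$, regarded as functions on a neighborhood of $Y$.
On $Y$ we have $1\le\beta\le\alpha\le L$.

A point is called \emph{umbilic} if $\alpha=\beta$.
Near any other point, $\alpha$ and $\beta$ are $C^1$-smooth, and there is an orthonormal $C^1$-frame $e_1,e_2$, unique up to signs, such that
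\[E_1=db(\alpha e_1),\qquad E_2=db(\beta e_2)\]
is an orthonormal frame on the sphere.

We have $|d_yb(v)|=\tfrac1L$ for a degenerate cable, and $|d_yb(v)|=1$ for a degenerate strut.
By \ref{obs:local}, $\alpha=L$ on $\supp T$, and $\beta=1$ on $\supp(P|_Y)$.
Moreover, away from the umbilic points,
\begin{equation}\label{eq:diagonal}
\sigma_+=T\cdot e_1\otimes e_1,\qquad \sigma_-|_Y=P|_Y\cdot e_2\otimes e_2.
\end{equation}
In particular, an atom of $\sigma_+$ cannot be canceled by $\sigma_-$; so $T$ has no atoms.

\begin{lemma}\label{lem:umbilic}
Let $y_0\in\supp T\setminus\supp P$ be an umbilic point.
Then, near $y_0$, the set $\supp T$ lies in a single nondegenerate cable.
\end{lemma}

\begin{proof}
Choose $r>0$ so small that $P$ vanishes on the image of the $4r$-disk centered at $x_0=b(y_0)$.
Let $y=f(x)\in\supp T$ and $|x-x_0|<r$.
We claim that $x$ is the midpoint of a geodesic of length $2r$ that is mapped to a cable.

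Set
\[A=\{\,z\in\Omega: r\le|z-x|\le2r\,\},\qquad
A_0=\{\,z\in A:|f(z)-y|=L|z-x|\,\}.\]
Suppose $y$ is not in the convex hull of $f(A_0)$.
Moving $y$ slightly, we get a point $y_1$ such that $|f(z)-y_1|<L|z-x|$ for all $z\in A$.
Then the map that equals $f$ on $A$ and $y_1$ on a small disk around $x$ is $L$-Lipschitz.
By Kirszbraun's theorem for maps from $\Sph$ to $\RR^2$ \cite{LS}, it has an $L$-Lipschitz extension to $\Sph$.
Averaging over small rotations, we approximate the extension uniformly by smooth $L$-Lipschitz maps $F_n$ that are constant on a fixed neighborhood of $x$.

Apply \eqref{eq:equilibrium} to $u=\chi\cdot(F_n\circ b-\id)$, where $\chi\ge0$ equals $1$ on the image of the $r$-disk around $x$ and is supported in the image of the $2r$-disk.
The term with $d\chi$ tends to zero, since $F_n\circ b\to\id$ on $f(A)$.
In the other term the integrand is
\[\chi\cdot\bigl(\langle d(F_n\circ b)(v),v\rangle-1\bigr).\]
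It is nonpositive on all degenerate cables, and it equals $-1$ near $y$.
This contradicts $y\in\supp T$.

Thus there are $z_1,z_2,z_3\in A_0$, not necessarily distinct, such that the three angles at $y$ between their images add up to $2\pi$.
Since $f$ is $L$-Lipschitz, hinge comparison shows that each of these angles is at most the corresponding angle at $x$, and it is strictly smaller unless the latter is $0$ or $\pi$.
The three angles at $x$ add up to at most $2\pi$.
Hence one of the angles equals $\pi$ both at $x$ and at $y$, and the claim follows.
The same comparison shows that two such geodesics cannot cross.

Let $\gamma$ be the geodesic obtained for $x_0$.
If the lemma fails, then there are such geodesics $\gamma_n\to\gamma$ that do not lie on the great circle of $\gamma$.
In Fermi coordinates $(s,z)$ along $\gamma$, they are given by $\tan z=\eps_n\sin(s+a_n)$, where $0<\eps_n\to0$; we may assume that $a_n\to a$.
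Since $\gamma$ runs in a direction of maximal stretch, in suitable Cartesian coordinates we have
\[f(s,z)=\bigl(Ls,\ \beta(s) z\bigr)+o(z).\]
Each $f(\gamma_n)$ is straight; therefore $\beta(s)\sin(s+a)$ is an affine function.
So $\beta$ is the ratio of a Jacobi pair.
But it takes its maximal value $L$ at $x_0$, which contradicts \ref{lem:ratio}.
\end{proof}

The next statement shows that struts carry no load outside $Y$.

\begin{proposition}\label{prop:positive}
We have $\phi\ge0$.
Moreover, $\phi$ and $P$ vanish outside $Y$.
\end{proposition}

\begin{proof}
The complement of $Y$ is connected, and $\phi$ is locally concave on it.
If $\phi\ge0$, then its zero set is open and closed in the complement; so $\phi$ and $\sigma_-=-\sigma$ vanish there.
It remains to prove the first statement.

Suppose $\min\phi<0$.
For small $c>0$, the minimum of $\phi-c|y|^2$ on a large disk is attained at an interior point.
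Let us move the origin to this point.
Subtracting an affine function from $\phi$, we get a function $\psi$ such that
\begin{equation}\label{eq:touch}
\psi(0)=0\qquad\text{and}\qquad\psi(y)\ge c|y|^2\quad\text{near }0.
\end{equation}
Since $\psi$ is not concave near $0$, we have $0\in\supp T$.

\medskip\noindent\textit{Case 1: the point $0$ is not umbilic.}
Let $\psi_\eps$ be the mollification of $\psi$ at scale $\eps$.
By \eqref{eq:touch}, the function $\psi_\eps-\tfrac c2|y|^2$ has a local minimum at a point $y_\eps\to0$.
Set $e=e_1(y_\eps)$, and let $B_\eps$ be the $\eps$-disk centered at $y_\eps$.
By \eqref{eq:diagonal}, on $B_\eps$ we have
\[\partial_e^2\psi\le\langle e,e_2\rangle^2\cdot T\le C\eps^2\cdot T.\]
Hence $c\le\partial_e^2\psi_\eps(y_\eps)\le C'\cdot T(B_\eps)$.
This is impossible, since $T$ has no atoms.

\medskip\noindent\textit{Case 2: the point $0$ is umbilic and lies in the interior of $Y$.}
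Here $\beta(0)=L$, so $P$ vanishes near $0$.
By \ref{lem:umbilic}, $\psi$ is affine on each side of a line through $0$, which contradicts \eqref{eq:touch}.

\medskip\noindent\textit{Case 3: the point $0$ is umbilic and lies on $\partial Y$.}
Let us show that, in suitable Cartesian coordinates,
\begin{equation}\label{eq:flat}
y_2\le o(|y|^2)\quad\text{for}\quad y\in Y.
\end{equation}
This is evident if $b(0)$ is a corner of $\Omega$.
Otherwise, choose normal coordinates at $b(0)$ so that the tangent cone of $\Omega$ is the half-plane $x_2\le0$, and choose coordinates in the plane so that $d_0f=L\cdot\id$.
The matrix $h_{ij}=\langle\partial_if,\partial_jf\rangle$ satisfies $h\le L^2\cdot\id+O(|x|^2)$ on $\Omega$, with equality at $0$.
Therefore $\partial_1h=0$ and $\partial_2h\ge0$ at $0$, and
\[L\cdot\partial_1^2f_2=\partial_1h_{12}-\tfrac12\partial_2h_{11}\le0.\]
Now \eqref{eq:flat} follows from Taylor's formula.

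There is no degenerate strut at $0$; so all struts that pass near $0$ are longer than some $\delta>0$.
Outside $Y$, the measure $-\partial_2^2\psi$ is the first diagonal entry of $\sigma_-$.
The contribution of one such strut to this entry projects to a measure on the first axis with density at most $1/\delta$.
Mollifying, we see that the derivative of $t\mapsto\psi(0,t)$ has variation at most $\|\mu_-\|/\delta$ on a small interval $(0,t_0)$.
Hence $\psi(0,t)\le Ct$ for small $t>0$.

Fix $\eps>0$.
By \eqref{eq:flat}, for small $t$ the segment with endpoints $(\pm t,\eps t^2)$ misses $Y$; so $\psi$ is concave on it.
By \eqref{eq:touch},
\[ct^2\le\psi(0,\eps t^2)\le C\eps t^2.\]
Since $\eps$ is arbitrary, we arrive at a contradiction.
\end{proof}

\section{Lines of tension}

\begin{proposition}\label{prop:curves}
The set $\supp T$ is a finite union of disjoint simple closed $C^2$-curves.
On each of them, $T$ is a positive multiple of the length measure.
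The curves are straight near umbilic points and tangent to $e_1$ elsewhere.
\end{proposition}

All computations in this section are done away from the umbilic points.
Denote by $k_1=\langle\nabla_{e_1}e_1,e_2\rangle$ and $k_2=\langle\nabla_{e_2}e_2,e_1\rangle$ the curvatures of the $e_1$-lines and the $e_2$-lines.
Define $\kappa_1$ and $\kappa_2$ in the same way for the frame $E_1,E_2$ on the sphere.
Comparing the brackets $[e_1,e_2]=-k_1e_1+k_2e_2$ and $[E_1,E_2]=-\kappa_1E_1+\kappa_2E_2$, we get
\begin{equation}\label{eq:curvatures}
\kappa_1=\beta\cdot(k_1+e_2\ln\alpha),\qquad\kappa_2=\alpha\cdot(k_2+e_1\ln\beta).
\end{equation}

By \ref{prop:positive}, $\supp P\subset Y$.
Substituting multiples of $e_1$ and $e_2$ in \eqref{eq:equilibrium} and using \eqref{eq:diagonal}, we obtain
\begin{equation}\label{eq:div}
\dv(Te_1)=k_2P,\qquad\dv(Pe_2)=k_1T.
\end{equation}
In particular, $k_1=0$ on $\supp T\setminus\supp P$, and therefore
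\begin{equation}\label{eq:straight}
(\beta-1)\cdot k_1=0\quad\text{on}\quad\supp T.
\end{equation}

The following statement becomes evident in flow-box coordinates, where $\dv(me)$ is the partial derivative of the measure $m$ along the flow.

\begin{observation}\label{obs:flow}
Let $e$ be a nonvanishing $C^1$-field and $m$ a nonnegative measure.
If $\dv(me)$ is a measure, then $m$ does not charge $C^1$-curves transversal to $e$.
If $\dv(me)\ge0$ in an open set, then, within this set, $\supp m$ is invariant under the forward flow of $e$.
\end{observation}

\begin{proof}[Proof of \ref{prop:curves}]
Let $\Sigma$ be the set of nonumbilic points of $\supp T$ near which $\supp T$ does not lie in a single $e_1$-arc.
By \ref{prop:positive}, Lemma~\ref{lem:umbilic} applies to all umbilic points of $\supp T$; hence $\Sigma$ is compact.

Outside $\Sigma$, the measure $\dv(Te_1)=k_2P$ is locally concentrated on an $e_1$-arc, and $P$ does not charge such arcs.
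Therefore
\begin{equation}\label{eq:off}
\dv(Te_1)=k_2P=0\quad\text{outside}\quad\Sigma.
\end{equation}
It is sufficient to show that $\Sigma$ is empty.
Indeed, then \eqref{eq:off} implies that $T$ is locally a constant multiple of the length of an $e_1$-arc.
Near an umbilic point the same holds for a line segment, since $\phi$ is affine on each side of it.

Suppose $\Sigma\ne\varnothing$.
Consider the continuous function
\[q=k_2+\frac{L^2}{L^2-\beta}\cdot e_1\ln\beta;\]
it changes sign together with $e_1$.
Let $M$ be the maximum of $|q|$ on $\Sigma$.

\medskip\noindent\textit{Step 1.}
\textit{One can choose $y\in\Sigma$ and the sign of $e_1$ so that $q(y)=M$ and, near $y$, the set $\supp T$ is invariant under the forward flow of $e_1$.}

First suppose $M=0$, so $q$ vanishes on $\Sigma$ for both signs.
If $k_2\ne0$ at some $y\in\Sigma$, choose the sign so that $k_2(y)>0$.
Otherwise $k_2P=0$ by \eqref{eq:off}, and we take any $y\in\Sigma$.
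In both cases $\dv(Te_1)\ge0$ near $y$, and \ref{obs:flow} applies.

Now suppose $q(y)=M>0$.
If $y\notin\supp P$ or $k_2(y)>0$, then \ref{obs:flow} applies again.
Otherwise, $\beta(y)=1$ and $e_1\beta(y)>0$.
Then, near $y$, the equation $\beta=1$ defines a curve that is transversal to $e_1$ and contains $\supp P$.
Since $T$ does not charge this curve, it is carried by the set $\{\beta>1\}$.
This set is forward invariant, and $\dv(Te_1)=0$ on it.
It remains to apply \ref{obs:flow} and pass to the closure.

\medskip\noindent\textit{Step 2.}
Choose coordinates $(s,t)$ centered at $y$ such that $\partial_s=e_1$.
Since $y\in\Sigma$, there are points $(s_n,t_n)\to(0,0)$ in $\supp T$ with $t_n\ne0$; we may assume that $t_n$ decreases.
By Step 1, there is $\delta>0$ such that $\supp T$ contains the arcs
\[\gamma_n=[s_n,\delta]\times\{t_n\}\qquad\text{and}\qquad\gamma=[0,\delta]\times\{0\}.\]
In particular, $\gamma\subset\Sigma$.
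We will show that along $\gamma$
\begin{equation}\label{eq:riccati}
q'=q^2+\frac1{L^2-\beta}.
\end{equation}
Then $q$ exceeds $M$ on $\gamma$, which is the required contradiction.

Fix a closed interval $I\subset(0,\delta)$.
Since $\Omega$ is convex, for large $m$ it contains the strip between $b(\gamma)$ and $b(\gamma_m)$ over a neighborhood of $I$.
So, over $I$, the arcs $\gamma_n$ with $n>m$ lie in the interior of $Y$.
They consist of maximum points of $\alpha$; hence $d\alpha=0$ on them, and by continuity on $\gamma$.

Consider the connection forms $\omega=\langle\nabla E_1,E_2\rangle$ and $\tilde\omega=\langle\nabla e_1,e_2\rangle$, and set
\[\eta=L\cdot b^*\omega-\tilde\omega.\]
By \eqref{eq:curvatures} and \eqref{eq:straight}, on our arcs we have
\[\eta(e_1)=(\beta-1)\cdot k_1=0,\qquad
\eta(e_2)=k_2-\tfrac L\beta\cdot\kappa_2=-\bigl(\tfrac{L^2}\beta-1\bigr)\cdot q.\]
Choose the sign of $e_2$ so that $p=\langle\partial_t,e_2\rangle>0$, and set $w=(\tfrac{L^2}\beta-1)\cdot p$.
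Since $p'=p\cdot\dv e_1=-k_2p$, along $\gamma$ we get
\[w'=-wq\qquad\text{and}\qquad\eta(\partial_t)=-wq.\]

By the Gauss--Bonnet formula, the integral of $\eta$ around the rectangle $I\times[0,t_n]$ equals $-L$ times the spherical area of its $b$-image.
(This is valid for $C^1$-frames, as they differ from smooth ones by $C^1$-rotations.)
The spherical area element is $\tfrac p{\alpha\beta}\,ds\,dt$.
Dividing by $t_n$ and passing to the limit, we see that the increment of $wq$ over $I$ equals $\int_I\tfrac p\beta\,ds$.
Since $I$ is arbitrary,
\[(wq)'=\frac p\beta=\frac w{L^2-\beta}.\]
Together with $w'=-wq$, this gives \eqref{eq:riccati}.
\end{proof}

Since $\Sigma=\varnothing$, formula \eqref{eq:off} also implies the following.

\begin{observation}\label{obs:k2}
We have $k_2=0$ at all nonumbilic points of $\supp P$.
\end{observation}

\section{Assembling the proof}

\begin{proof}[Proof of \ref{thm:smooth}]
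Since $T\ne0$, we can choose one of the curves provided by \ref{prop:curves}; denote it by $\Gamma$.
Let $T_0>0$ be the density of $T$ on $\Gamma$.
Note that $f$ multiplies the lengths of arcs of $b(\Gamma)$ by $L$.

Let $y\in\Gamma$ be a point of nonzero curvature.
It is not umbilic, and we can choose $e_2$ so that $k_1(y)>0$.
By \eqref{eq:div} and \ref{obs:flow}, the forward $e_2$-lines that start on $\Gamma$ near $y$ stay in $\supp P$ until they reach an umbilic point or return to $\supp T$.
By \ref{obs:k2}, they are straight.
They sweep an open set on which $\beta=1$; so, by \eqref{eq:curvatures}, their $b$-images are unit-speed geodesics normal to $b(\Gamma)$.

Let $[y,z]$ be the line that starts at $y$, and let $\ell$ be its length.
Differentiating our two families of normals, we get a Jacobi pair
\[j=\cos s-\kappa_1(y)\sin s,\qquad\tilde j=L\cdot(1-k_1(y)s)\]
on $[0,\ell]$ with ratio $\nu=\alpha$.
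Since the flow of $e_2$ consists of diffeomorphisms, $j>0$ on $[0,\ell)$.

We have $\nu(0)=L$, so $\nu'(0)<0$ by \ref{lem:ratio}.
Therefore $\alpha>L$ on the other side of $\Gamma$ near $y$, and this side lies outside $Y$.
Thus $\Gamma$ coincides with $\partial Y$ near $y$, and $e_2$ is the inner normal.

By \ref{prop:positive}, $\phi$ vanishes on the outer side.
Its gradient jumps by $T_0e_2$ across $\Gamma$.
In the swept set we have $\Hess\phi=-P\cdot e_1\otimes e_1$, so the gradient is constant along almost all of our lines.
By continuity, $\phi(z)=T_0\ell>0$.
Hence $z$ lies in the interior of $Y$.

Note that $\beta(z)=1$.
If $z\in\supp T$, then $z$ is a nonumbilic interior maximum point of $\alpha$.
This gives $\nu(\ell)=L$ and $\nu'(\ell)=0$, which contradicts \ref{lem:ratio}.
Therefore $z$ is umbilic, and $\alpha(z)=1$.

The quadratic form $v\mapsto|v|^2-|db(v)|^2$ is $C^1$-smooth and nonnegative near $z$, and it vanishes at $z$.
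Hence its derivative at $z$ vanishes as well.
It follows that $\nu(\ell)=1$ and $\nu'(\ell)=0$.
By \ref{lem:focal} and the convexity of $\Omega$,
\begin{equation}\label{eq:bound}
0\le\kappa_1(y)\le\cot\rho.
\end{equation}

Since $f$ is $L$-Lipschitz, the $b$-image of a straight arc of $\Gamma$ is a geodesic.
So $b(\Gamma)$ is a closed $C^2$-curve in $\Omega$ that meets $\partial\Omega$ and is geodesic in the interior of $\Omega$.
A geodesic from an interior point meets the boundary transversally to the supporting great circles; hence $b(\Gamma)=\partial\Omega$.
By \eqref{eq:bound} and continuity, the curvature of $\partial\Omega$ is at most $\cot\rho$ everywhere.

By \ref{lem:rolling}, $f$ is the azimuthal equidistant projection on a disk $D_\rho\subset\Omega$.
On this disk $\alpha=\tfrac r{\sin r}$, where $r$ is the distance to the center.
So $\alpha=L$ and $d\alpha\ne0$ along $\partial D_\rho$, which cannot happen at an interior point of $\Omega$.
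Hence $\Omega=D_\rho$.
\end{proof}

\section{Ruled maps}

In this section $f$ is no longer assumed to be smooth; we use only Sections 2 and~3.

\begin{proof}[Proof of \ref{thm:ruled}]
By (\ref{b}), the points of $X$ in the interior of $\Omega$ do not accumulate at the boundary.
So we may assume that $X$ is a compact subset of the interior.
Denote by $G$ the rest of the interior.
Each leaf of the foliation of $G$ has its ends in $X\cup\partial\Omega$.
The images of leaves will also be called leaves.

\medskip\noindent\textit{Step 1. All cables lie in $\partial Y$.}

Since the leaves are disjoint geodesics, their direction is locally Lipschitz.
Let $t$ parametrize a short transversal, and let $\Phi(t,s)$ be the point at signed distance $s$ from it along the great circle of the leaf $t$.
Define $\tilde\Phi(t,s)$ in the same way in the plane; so $f\circ\Phi=\tilde\Phi$ up to the ends of the leaves.
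Both maps are Lipschitz.

For almost all $t$, they are differentiable at $(t,s)$ for every $s$.
Denote by $j$ and $\tilde j$ the components of $\partial_t\Phi$ and $\partial_t\tilde\Phi$ normal to the leaves.
Since the leaves are disjoint, $j$ has no zeros on the open leaf.
So $f$ is differentiable along this leaf, with singular values $1$ and $\nu=\tilde j/j$, for a suitable choice of the normals.
Thus $j,\tilde j$ is a Jacobi pair.

Let $s=\ell(t)$ be an end of the leaf $t$.
Any function has at most countably many strict local maxima.
So for almost all $t$ there are $t_n\to t$ such that $t_n\ne t$ and $\ell(t_n)\ge\ell(t)$; hence $f\circ\Phi(t_n,\ell(t))=\tilde\Phi(t_n,\ell(t))$.
Since the differential of $f$ is isometric on $X$, we get
\begin{equation}\label{eq:end}
\tilde j=j\quad\text{at each end that lies in }X.
\end{equation}
Leaves with all these properties will be called \emph{regular}; they cover almost all of~$G$.

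Suppose that a regular leaf has an end in $X$.
By \eqref{eq:end}, either $\nu=1$ or $j=0$ at this end.
In both cases \ref{lem:ratio} shows that $\nu$ strictly increases along the whole leaf as we move away from it.
Now start at any point $x$ of a regular leaf and move in a direction in which $\nu'\ge0$.
By \ref{lem:ratio}, $\nu$ keeps increasing; so we arrive at $\partial\Omega$, and
\[\|d_xf\|\le L-\tfrac16\dist(x,\partial\Omega)^2.\]
Since $\|df\|=1$ on $X$, the Lipschitz constant of $f$ near each interior point is smaller than $L$.
This proves the statement.
We have also shown that every regular leaf reaches $\partial\Omega$.

\medskip\noindent\textit{Step 2. The directions of leaves extend continuously to $\partial\Omega$ and to $\partial Y$.}

Two leaves cannot end at the same boundary point.
Otherwise they bound a small triangle free of $X$, and all leaves that meet this triangle end at its vertex.
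For a regular one, $j=0$ at this end, so $\nu$ increases away from it.
But $\nu=L$ at this end by (\ref{b}), which is a contradiction.

Let $x\in\partial\Omega$ and $y=f(x)$.
Suppose a leaf ends at $x$.
The nearby leaves form a continuous family and reach the boundary at distinct points.
So they sweep a neighborhood of $x$ in $\Omega$, and the statement follows.

Suppose no leaf ends at $x$.
If the great circles of leaves through points $x_n\to x$ converge to a circle that meets the interior of $\Omega$, then this circle contains a leaf that ends at $x$.
So they converge to the unique supporting great circle at $x$.
In the same way, by (\ref{c}), all limit directions at $y$ belong to supporting lines of $Y$.

It remains to check that $y$ is not a corner.
Take the point on the inner normal at a small distance $r$ from $x$.
Its leaf is almost parallel to $\partial\Omega$, so it extends in both directions for a length much larger than $r$.
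The image of this leaf is a segment of the same length that passes within $Lr$ of $y$.
Hence the tangent cone of $Y$ at $y$ contains a line, as required.

\medskip\noindent\textit{Step 3. The leaves are normal to the boundary.}

By Step 2 and (\ref{b}), the differential of $f$ on regular leaves has a limit at each point of $\partial\Omega$, and this limit has singular values $1$ and $L$.
Since $\Omega$ is convex, $f$ is strictly differentiable at the boundary points.
Let $v$ be the limit direction of leaves on $\partial Y$.
The degenerate struts on $\partial Y$ are parallel to $v$, and the degenerate cables are parallel to $v^\perp$.
By \ref{obs:local},
\[\sigma|_{\partial Y}=T\cdot v^\perp\otimes v^\perp-P|_{\partial Y}\cdot v\otimes v.\]
In particular, $\sigma\ne0$.

By (\ref{c}) and Step 1, the Airy function vanishes outside $Y$ and is concave on $Y$.
Since it is continuous and nonzero, it is positive inside, and its inner normal derivative $\partial_n\phi$ is positive.
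Therefore $\sigma|_{\partial Y}$ is the length measure multiplied by $\partial_n\phi\cdot\tau\otimes\tau$, where $\tau$ is the unit tangent vector.
Comparing the two formulas, we get $\tau=\pm v^\perp$ almost everywhere.

Since $v$ is continuous, $\partial Y$ is a $C^1$-curve with normal $v$.
So the second case in Step 2 does not occur, and a leaf ends at every boundary point.
Moreover, $f$ multiplies the lengths of arcs of $\partial\Omega$ by $L$, and the leaves are normal to $\partial\Omega$ as well.

No leaf has both ends on $\partial\Omega$.
Otherwise this leaf and a nearby one would bound a convex spherical quadrangle with four right angles, contrary to the Gauss--Bonnet formula.

\medskip\noindent\textit{Step 4. The curvature of $\partial\Omega$ is at most $\cot\rho$.}

The inner normals to $\partial\Omega$ are disjoint up to length $\dist(X,\partial\Omega)$, and so are their images.
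Hence both boundaries are $C^{1,1}$-curves.
Now use $\partial\Omega$, with its arc-length parameter $t$, as the transversal in Step 1.
For almost all $t$ we get a Jacobi pair
\[j=\cos s-\kappa(t)\sin s,\qquad\tilde j=L-k(t)s\]
on $[0,\ell(t)]$ that satisfies \eqref{eq:end}.
Here $\kappa$ is the curvature of $\partial\Omega$, and $k/L\ge0$ is the curvature of $\partial Y$.
By the Gauss--Bonnet formula and the area formula,
\begin{equation}\label{eq:areas}
\int(k-\kappa)\,dt=\area\Omega,\qquad\int\int_0^{\ell(t)}j\,ds\,dt=\area G.
\end{equation}

Let us show that $\area X=0$.
The set $X$ has empty interior, since $f$ cannot be a local isometry.
So each of its points is a limit of points on regular leaves.
Hence $X=\Phi(Q)$, where $Q$ is the set of pairs $(t,s)$ such that $0\le s\le\pi$, $\Phi(t,s)\in X$, and $f\circ\Phi(t,s)=\tilde\Phi(t,s)$.
Differentiating the last identity at density points, we get $|j|=|\tilde j|$ almost everywhere on $Q$.
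For fixed $t$, this equation has finitely many solutions.
So $Q$ has measure zero, and so does $X$.

Since $\tilde j\ge j$ on $[0,\ell]$, with equality at $\ell$, we have
\[0\le j'(\ell)-\tilde j'(\ell)=k-\kappa-\int_0^\ell j\,ds.\]
By \eqref{eq:areas}, the integral of the right-hand side over $t$ equals $\area X=0$.
Hence $j'(\ell)=\tilde j'(\ell)$ for almost all $t$, and \ref{lem:focal} gives $\kappa\le\cot\rho$.

\medskip

By \ref{lem:rolling}, $f$ is the azimuthal equidistant projection on a disk $D_\rho\subset\Omega$.
So there is a degenerate cable at each point of $f(\partial D_\rho)$.
By Step 1, $\partial D_\rho\subset\partial\Omega$; hence $\Omega=D_\rho$.
\end{proof}

\section{Remarks}

Smoothness up to the boundary is essential for our proof of \ref{thm:smooth}.
We do not know whether optimal maps can always be chosen $C^1$-smooth, nor whether they must have singular points in the interior.

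The proofs suggest what is missing from the description in \ref{thm:ruled}.
Besides the isometric and the ruled parts, an optimal map should have a third part, where the singular values are exactly $1$ and $L$ and both families of principal lines are curved, as in a Michell truss \cite{michell}.
Equation \eqref{eq:riccati} indicates that its lines of tension should merge with the boundary tangentially, which a $C^1$-field of directions cannot do.
We have not proved this picture; it could be tested by the numerical methods of \cite{garanzha}.

Uniqueness of optimal maps also remains open for convex regions.
For general topological disks it fails for a simple reason.

\begin{observation}
Let $\Omega_\delta$ be the set of points with latitude in $[-1,1]$ and longitude in $[-\pi+\delta,\pi-\delta]$.
For small $\delta>0$, its optimal map is not unique up to isometries of the plane.
\end{observation}

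\begin{proof}
The azimuthal projection from a pole shows that $L$ is bounded independently of $\delta$.
If the optimal map $f$ is unique, then it conjugates the reflection in the equator to a nontrivial isometry of the plane.
So $f$ sends the equatorial arc injectively into a line.
Since $f$ is noncontracting, the images of the endpoints are at distance at least $2(\pi-\delta)$.
On the sphere these points are at distance $2\delta$; hence $L\ge\tfrac{\pi-\delta}\delta$, which is impossible for small $\delta$.
\end{proof}

\end{document}
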